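# The Erdős–Hajnal–Rado polarized partition problem at $\aleph_{\omega_1}$ is independent of GCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1965 Erdős, Hajnal and Rado asked whether, under GCH, every 2-colouring of $\aleph_{\omega_1+1}\times\aleph_{\omega_1}$ is constant on a rectangle with both sides of size $\aleph_{\omega_1}$. We show that a negative answer is consistent with GCH, without large cardinals. We also show that a positive answer is consistent with GCH, starting from $\omega_1$ measurable cardinals. Both results hold at $\aleph_\kappa$ for every infinite successor cardinal $\kappa$.

## 1. Introduction

The relation $\binom{\alpha}{\beta}\to\binom{\gamma}{\delta}_\theta$ says that every $c:\alpha\times\beta\to\theta$ is constant on some $X\times B$, where $X$ has order type $\gamma$ and $B$ has order type $\delta$. Erdős, Hajnal and Rado [5, Problem 11] asked whether GCH implies

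$$\binom{\lambda^+}{\lambda}\to\binom{\lambda}{\lambda}_2 \tag{$*$}$$

for $\lambda=\aleph_{\omega_1}$. Erdős and Hajnal asked the corresponding question for all strong limit singular cardinals of uncountable cofinality; see [8], and [7] for background.

### Previous results

* Under GCH, $(*)$ holds when $\operatorname{cf}\lambda=\omega$. Also, $2^\lambda=\lambda^+$ implies $\binom{\lambda^+}{\lambda}\nrightarrow\binom{\lambda^+}{\lambda}_2$. Both results are from [5].
* Shelah [8] proved $(*)$ for strong limit singular $\lambda$ with $2^\lambda>\lambda^+$. Garti and Villaveces [6] strengthened the conclusion to $\binom{\lambda^+}{\lambda}\to\binom{\tau}{\lambda}_\theta$ for all $\tau<\lambda^+$ and $\theta<\operatorname{cf}\lambda$.
* Foreman observed that $(*)$ survives collapsing $2^\lambda$ to $\lambda^+$ (see [8, 6]). For $\lambda=\aleph_{\omega_1}$, the resulting models still violate GCH below $\lambda$, by Silver's theorem.
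* Shelah [8] proved the stronger conclusion for singular limits of measurable cardinals. He reports that attempts to bring this down to $\aleph_{\omega_1}$ by collapsing did not succeed.

To my knowledge, neither answer to Problem 11 was known to be consistent with GCH. Nor was it known that $(*)$ can fail at any strong limit singular cardinal.

### New results

Throughout, $\nu$ is an infinite cardinal and $\kappa=\nu^+$. The original problem is the case $\nu=\omega$.

**Theorem A.** *Assume GCH and let $\lambda=\aleph_\kappa$. In a forcing extension that preserves cardinals and GCH, there is $c:\lambda^+\times\lambda\to\kappa$ such that for every $X\in[\lambda^+]^\lambda$ and every $\chi<\kappa$,*

$$\bigl|\{\xi<\lambda : c(\alpha,\xi)\neq\chi\text{ for all }\alpha\in X\}\bigr|<\lambda. \tag{1}$$

*In particular, $c$ takes all $\kappa$ values on every rectangle with both sides of size $\lambda$, and $(*)$ fails.*

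**Theorem B.** *Assume GCH and that there are $\kappa$ measurable cardinals above $\kappa$. In a forcing extension with no new $\kappa$-sequences of ordinals, GCH holds and, for $\lambda=\aleph_\kappa$,*

$$\binom{\lambda^+}{\lambda}\to\binom{\tau}{\lambda}_\nu\qquad\text{for every }\tau<\lambda^+.$$

Thus ZFC + GCH, if consistent, does not prove $(*)$ at $\aleph_{\omega_1}$. If GCH is consistent with uncountably many measurable cardinals, it does not refute it either.

The conclusion of Theorem B is optimal. One cannot take $\tau=\lambda^+$, by [5], and one cannot allow $\kappa$ colours, since $\operatorname{cf}\lambda=\kappa$.

### Method

Theorem A starts from an idea of Benhamou, Garti and Shelah [1, Proposition 3.2]. They split the slim levels of a Kurepa tree into countably many small pieces, and colour a pair (branch, level) by the piece through which the branch passes. Fodor's lemma shows that a large set of branches cannot stay in one piece.

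Our branches are $\lambda^+$ functions in the product of the successor cardinals between $\kappa$ and $\lambda$. A column $\xi$ looks at the coordinate $|\xi|^+$. It treats the values $\le\xi$ as a slim level and splits them into at most $\nu$ pieces. Two further ingredients are needed.

1. Fodor's lemma is unavailable, so we define the pieces by walks along square sequences that cohere across cardinals.
2. A branch passing above $\xi$ copies its colour from a smaller column. The copying is injective and almost independent of the branch, so the set of exceptional columns stays small.

The square principle and its forcing are variants of the coherent squares of Donder, Jensen and Stanley [4] and of Cummings, Foreman and Magidor [3]. Walks, the functions $\rho_0$ and $\rho_1$, and the device for making $\rho_1$ injective are due to Todorcevic [9].

For Theorem B we run Shelah's argument for limits of measurables with generic ultrafilters, and arrange that the resulting rectangle lies in the original model.

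**Conventions.** "Almost all $i$" means all sufficiently large $i<\kappa$. This quantifier commutes with conjunctions of $\nu$ statements. In Sections 2–4 we put $\lambda_i=\kappa^{+i}$ for $i\le\kappa$ and $\lambda=\lambda_\kappa=\aleph_\kappa$. Forcing products have full support, and $q\le p$ means that $q$ is stronger.

## 2. Coherent squares and walks

A sequence $\langle C_\beta:\beta<\Omega\rangle$ is *coherent* if:

* $C_0=\emptyset$ and $C_{\beta+1}=\{\beta\}$;
* $C_\beta$ is closed and unbounded in $\beta$ for limit $\beta$;
* $C_\gamma=C_\beta\cap\gamma$ whenever $\gamma$ is an accumulation point of $C_\beta$, that is, $0<\gamma=\sup(C_\beta\cap\gamma)<\beta$.

**Definition 2.1.** A *square system* consists of a coherent sequence $\langle C_\beta:\beta<\lambda^+\rangle$ and, for each $i<\kappa$, a coherent sequence $\langle C^i_\beta:\beta<\lambda_{i+1}\rangle$ and a map $f_i:\lambda^+\to\lambda_{i+1}$, such that:

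* **(S1)** $\operatorname{otp}C_\beta<\lambda$ and $\operatorname{otp}C^i_\beta\le\lambda_i$ always.
* **(S2)** If $\alpha<\beta<\lambda^+$, then $f_i(\alpha)<f_i(\beta)$ for almost all $i$.
* **(S3)** If $\beta<\lambda^+$, then for almost all $i$, $f_i\restriction C_\beta$ is an order isomorphism onto $C^i_{f_i(\beta)}$.

We abbreviate $f_i(\alpha)$ to $\alpha^i$.

Given a coherent sequence and $\alpha\le\beta$, the *walk* from $\beta$ to $\alpha$ is $\beta=\beta_0>\dots>\beta_m=\alpha$, where $\beta_{k+1}=\min(C_{\beta_k}\setminus\alpha)$. Put

$$\rho_0(\alpha,\beta)=\langle\operatorname{otp}(C_{\beta_k}\cap\alpha):k<m\rangle .$$

Let $\rho_1(\alpha,\beta)$ be the largest entry of this sequence, or $0$ if it is empty.

**Lemma 2.2.** *The following hold for any coherent sequence.*

(a) *The map $\rho_0(\cdot,\beta)$ is injective. Hence $|\{\alpha\le\beta:\rho_1(\alpha,\beta)\le r\}|\le|r|+\aleph_0$ for every ordinal $r$.*

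(b) *If $\gamma\le\beta$ and $\gamma$ is a nonzero limit ordinal, there is a finite sequence $t$ such that $\rho_0(\alpha,\beta)=t^\frown\rho_0(\alpha,\gamma)$ for all sufficiently large $\alpha<\gamma$.*

*Proof.* (a) The $k$-th entry of $\rho_0(\alpha,\beta)$ is the position of $\beta_{k+1}$ in $C_{\beta_k}$. So $\beta$ and $\rho_0(\alpha,\beta)$ determine the walk.

(b) Use induction on $\beta$. If $\gamma=\beta$ or $\gamma$ is an accumulation point of $C_\beta$, take $t$ empty. Otherwise $C_\beta\cap\gamma$ is bounded in $\gamma$. Then, for all large $\alpha<\gamma$,

$$\rho_0(\alpha,\beta)=\langle\operatorname{otp}(C_\beta\cap\gamma)\rangle^\frown\rho_0(\alpha,\min(C_\beta\setminus\gamma)),$$

and the induction hypothesis applies to $\min(C_\beta\setminus\gamma)$. ∎

Fix a square system. From now on $\rho_0,\rho_1$ refer to the sequence on $\lambda^+$, and $\rho^i_0,\rho^i_1$ to the sequence on $\lambda_{i+1}$. Each entry of a value of $\rho_0^i$ is the order type of a proper initial segment of some $C^i_\beta$, so it is less than $\lambda_i$. For ordinals $a,b,r$, write $a\equiv_r b$ if $\max(a,r)=\max(b,r)$.

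**Lemma 2.3.** *Let $\alpha\le\beta<\lambda^+$.*

(a) *For almost all $i$, $\rho_0^i(\alpha^i,\beta^i)=\rho_0(\alpha,\beta)$.*

(b) *There is $r<\lambda$ such that for almost all $i$ and all $\xi\le\alpha^i$, we have $\rho^i_1(\xi,\alpha^i)\equiv_r\rho^i_1(\xi,\beta^i)$.*

*Proof.* We prove each part by induction on $\beta$, for all $\alpha\le\beta$. We may assume $\alpha<\beta$. Let $\beta'=\min(C_\beta\setminus\alpha)$.

(a) It suffices to show that, for almost all $i$,

$$\min(C^i_{\beta^i}\setminus\alpha^i)=(\beta')^i,\qquad \operatorname{otp}(C^i_{\beta^i}\cap\alpha^i)=\operatorname{otp}(C_\beta\cap\alpha).$$

If $\alpha\in C_\beta$, this follows from (S3). Otherwise $C_\beta\cap\alpha$ is empty or has a largest element $\beta''$, because $C_\beta$ is closed. The claim then follows from (S3) together with (S2) applied to $\alpha<\beta'$ and, when $\beta''$ exists, to $\beta''<\alpha$.

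(b) Let $\langle\zeta_\eta:\eta<\operatorname{otp}C_\beta\rangle$ enumerate $C_\beta$ increasingly. Write $\beta'=\zeta_{\varepsilon+m}$, where $m<\omega$ and $\varepsilon$ is zero or a limit. Let $F=\{\zeta_\varepsilon,\dots,\zeta_{\varepsilon+m}\}$.

The induction hypothesis applies to each of the finitely many pairs $\{\alpha,\zeta\}$ with $\zeta\in F$. Choose $r<\lambda$ that works for all these pairs and satisfies $r\ge\operatorname{otp}C_\beta$. Take $i$ so large that their conclusions hold, (S3) holds at $\beta$, and $\alpha^i\le(\beta')^i$. Let $\xi\le\alpha^i$.

Suppose first that $\varepsilon>0$ and $\xi<\zeta^i_\varepsilon$. Then $\zeta_\varepsilon^i$ is an accumulation point of $C^i_{\beta^i}$, so $\rho^i_1(\xi,\beta^i)=\rho^i_1(\xi,\zeta^i_\varepsilon)$ by coherence. Otherwise, the first step of the walk from $\beta^i$ to $\xi$ goes to $\zeta^i$ for some $\zeta\in F$, and contributes an entry less than $r$.

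In both cases there is $\zeta\in F$ with $\xi\le\zeta^i$ and $\rho_1^i(\xi,\beta^i)\equiv_r\rho_1^i(\xi,\zeta^i)$. Since $\xi\le\min(\alpha^i,\zeta^i)$, we also have $\rho_1^i(\xi,\zeta^i)\equiv_r\rho_1^i(\xi,\alpha^i)$. ∎

**Lemma 2.4.** *There are injections $e^i_\eta:\eta\to\lambda_i$, for $i<\kappa$ and $\eta<\lambda_{i+1}$, with the following property. For all $\alpha<\beta<\lambda^+$ there is $j<\kappa$ such that, for almost all $i$,*

$$|\{\xi<\alpha^i:e^i_{\alpha^i}(\xi)\ne e^i_{\beta^i}(\xi)\}|\le\lambda_j .$$

*Proof.* Fix injections $\pi_i:\lambda_i\times\lambda_i\to\lambda_i$ and put

$$e^i_\eta(\xi)=\pi_i\Bigl(\rho^i_1(\xi,\eta),\ \operatorname{otp}\{\xi'<\xi:\rho^i_1(\xi',\eta)=\rho^i_1(\xi,\eta)\}\Bigr).$$

The order type is less than $\lambda_i$ by Lemma 2.2(a), since $\lambda_i$ is uncountable. The map $e^i_\eta$ is clearly injective.

Given $\alpha<\beta$, take $r$ and $i$ as in Lemma 2.3(b). On $\alpha^i$, the functions $\rho_1^i(\cdot,\alpha^i)$ and $\rho_1^i(\cdot,\beta^i)$ have the same fibre over each value greater than $r$. So the two injections can differ at $\xi$ only if $\rho_1^i(\xi,\beta^i)\le r$. There are at most $|r|+\aleph_0$ such $\xi$. ∎

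## 3. The colouring

**Theorem 3.1.** *If $2^\nu=\kappa$ and a square system exists, then some $c:\lambda^+\times\lambda\to\kappa$ satisfies (1) for all $X\in[\lambda^+]^\lambda$ and $\chi<\kappa$.*

We first need a diagonalization in the style of Sierpiński.

**Lemma 3.2.** *Assume $2^\nu=\kappa$. There are maps $h_i:\kappa^{<\omega}\to\kappa$, for $i<\kappa$, such that for every $S\in[\kappa^{<\omega}]^\nu$ and $\chi<\kappa$, almost all $i$ satisfy*

$$|\{s\in S:h_i(t^\frown s)=\chi\}|=\nu\quad\text{for every }t\in(i+1)^{<\omega}. \tag{2}$$

*Proof.* Enumerate $[\kappa^{<\omega}]^\nu$ as $\langle S_\zeta:\zeta<\kappa\rangle$, and fix $i$. List the triples $(\zeta,\chi,t)$ with $\zeta,\chi\le i$ and $t\in(i+1)^{<\omega}$ in order type $\nu$, each occurring $\nu$ times. At an occurrence of $(\zeta,\chi,t)$, fewer than $\nu$ values of $h_i$ have been assigned. Choose $s\in S_\zeta$ for which $h_i(t^\frown s)$ is still undefined, and give it the value $\chi$. At the end, set all remaining values to $0$. ∎

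*Proof of Theorem 3.1.* For $r<\lambda$, let $\ell(r)$ be the least $j$ with $r<\lambda_j$. Apply $\ell$ to each entry of $\rho_0(\alpha,\beta)$ to obtain $d(\alpha,\beta)\in\kappa^{<\omega}$. Define $d^i$ from $\rho^i_0$ in the same way. Its values lie in $(i+1)^{<\omega}$. By Lemma 2.2(a), each fibre of $d(\cdot,\beta)$ has size less than $\lambda$.

Define $c(\alpha,\xi)$ by recursion on $\xi$. For $\xi<\lambda_0$ put $c(\alpha,\xi)=0$. For $\lambda_i\le\xi<\lambda_{i+1}$ put

$$c(\alpha,\xi)=\begin{cases}h_i\bigl(d^i(\alpha^i,\xi)\bigr)&\text{if }\alpha^i\le\xi,\\[2pt] c\bigl(\alpha,e^i_{\alpha^i}(\xi)\bigr)&\text{if }\xi<\alpha^i.\end{cases}$$

This is well defined because $e^i_{\alpha^i}(\xi)<\lambda_i\le\xi$.

Fix $X\in[\lambda^+]^\lambda$ and $\chi<\kappa$. We may assume that $X$ has order type $\lambda$. Let $\delta=\sup X$.

**Step 1: choosing $\nu$ rows.** Choose an increasing sequence $\langle\alpha_n:n<\nu\rangle$ in $X$ such that the values $d(\alpha_n,\delta)$ are distinct. This is possible because $\operatorname{cf}\lambda>\nu$. At each stage $\lambda$ elements of $X$ lie above the earlier choices, and fewer than $\lambda$ lie in the fibres already used.

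Let $\gamma=\sup_n\alpha_n\le\delta$ and $s_n=d(\alpha_n,\gamma)$. By Lemma 2.2(b), after discarding a proper initial segment of the sequence and reindexing, the $s_n$ are distinct. Let $S=\{s_n:n<\nu\}$.

**Step 2: transferring them to the lower cardinals.** By (S2), (S3) and Lemmas 2.3(a), 2.4 and 3.2, there is $j<\kappa$ such that every $i\in[j,\kappa)$ satisfies the following.

* (i) The sequence $\langle\alpha_n^i:n<\nu\rangle$ is increasing and lies below $\gamma^i$, and $\operatorname{otp}C^i_{\gamma^i}=\operatorname{otp}C_\gamma$.
* (ii) $\rho_0^i(\alpha^i_n,\gamma^i)=\rho_0(\alpha_n,\gamma)$ for all $n$. In particular, $d^i(\alpha_n^i,\gamma^i)=s_n$.
* (iii) The set $Z_i=\bigcup_{n<\nu}\{\xi<\alpha^i_n:e^i_{\alpha^i_n}(\xi)\ne e^i_{\gamma^i}(\xi)\}$ has size at most $\lambda_j$.
* (iv) Statement (2) holds for $S$ and $\chi$.

For such $i$, the set $C^i_{\gamma^i}$ has limit order type, so $\gamma^i$ is a limit ordinal. Comparing first entries in (ii) gives $\operatorname{otp}(C^i_{\gamma^i}\cap\alpha^i_n)=\operatorname{otp}(C_\gamma\cap\alpha_n)$. These ordinals are cofinal in the common order type of the two clubs. Hence

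$$\sup_{n<\nu}\alpha^i_n=\gamma^i. \tag{3}$$

**Step 3: counting exceptional columns.** Let $N$ be the set of $\xi<\lambda$ for which $\{n:c(\alpha_n,\xi)=\chi\}$ is bounded in $\nu$. The set in (1) is contained in $N$. We show by induction on $i\le\kappa$ that

$$|N\cap\lambda_i|\le\lambda_j .$$

This is trivial for $i\le j$. Limit stages, including $i=\kappa$, follow from $\kappa\le\lambda_j$. For the successor step, let $j\le i<\kappa$ and $\lambda_i\le\xi<\lambda_{i+1}$.

Suppose $\xi\ge\gamma^i$. By Lemma 2.2(b), (ii) and (3), there is $t\in(i+1)^{<\omega}$ such that, for all large $n$,

$$c(\alpha_n,\xi)=h_i\bigl(d^i(\alpha^i_n,\xi)\bigr)=h_i(t^\frown s_n).$$

By (iv), $\xi\notin N$.

Suppose $\xi<\gamma^i$ and $\xi\notin Z_i$. By (3), for all large $n$ we have $\xi<\alpha_n^i$, and therefore

$$c(\alpha_n,\xi)=c\bigl(\alpha_n,e^i_{\alpha^i_n}(\xi)\bigr)=c\bigl(\alpha_n,e^i_{\gamma^i}(\xi)\bigr).$$

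So $\xi\in N$ if and only if $e^i_{\gamma^i}(\xi)\in N$.

It follows that $e^i_{\gamma^i}$ maps $(N\cap[\lambda_i,\lambda_{i+1}))\setminus Z_i$ injectively into $N\cap\lambda_i$. By (iii) and the induction hypothesis, $|N\cap\lambda_{i+1}|\le\lambda_j$. This completes the induction, and $|N|\le\lambda_j<\lambda$. ∎

## 4. Forcing a square system

The following standard preservation facts will be used for both main theorems.

**Lemma 4.1.** *Assume GCH in $V$. Say that an extension $V'$ factors at an infinite cardinal $\theta$ if it is an extension by $\mathbb A\times\mathbb B$, where $|\mathbb A|\le\theta$ and $\mathbb B$ adds no $\theta$-sequences of ordinals.*

(a) *In this situation, every $\theta$-sequence of ordinals in $V'$ lies in the extension by $\mathbb A$. Every $V$-regular cardinal above $\theta$ has cofinality greater than $\theta$ in $V'$, and $|\mathcal P(\theta)|^{V'}=(\theta^+)^V$.*

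(b) *Let $\sigma>\kappa$ be a cardinal of $V$ of cofinality at most $\kappa$. Suppose that $V'$ has no new $\kappa$-sequences of ordinals and factors at unboundedly many $\theta<\sigma$. Then $\sigma$ and $\sigma^+$ remain cardinals, and $2^\sigma=\sigma^+$ in $V'$.*

*Proof.* (a) Force with $\mathbb B$ first. An $\mathbb A$-name for a $\theta$-sequence of ordinals is described by the partial function on $\theta\times\mathbb A$ that records the decided values. This function lies in $V$. So the sequence lies in the extension by $\mathbb A$, and its range is covered by a set in $V$ of size $\theta$. There are only $\theta^+$ such functions with values in $\{0,1\}$.

(b) By (a), $\sigma$ is a strong limit cardinal in $V'$, and $(\sigma^+)^V$ has cofinality at least $\sigma$. Since $\sigma$ is singular, $(\sigma^+)^V$ remains regular. Finally, $2^\sigma=\sigma^{\operatorname{cf}\sigma}=\sigma^+$ in $V'$, as no $\kappa$-sequences are added. ∎

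Assume GCH. Let $\mathbb S_i$ consist of the coherent sequences $s=\langle C^i_\beta:\beta\le\gamma\rangle$ with $\gamma<\lambda_{i+1}$ and all order types at most $\lambda_i$, ordered by end-extension. Write $\operatorname{top}(s)=\gamma$. Note that $|\mathbb S_i|\le\lambda_{i+1}$.

For $j<\kappa$, a condition $p\in\mathbb P_j$ consists of:

* an ordinal $\delta=\delta(p)<\lambda^+$ and a coherent sequence $\langle C_\beta:\beta\le\delta\rangle$ with all order types less than $\lambda$;
* maps $f_i:\delta+1\to\lambda_{i+1}$ for all $i<\kappa$;
* conditions $s_i\in\mathbb S_i$ for $j\le i<\kappa$.

We require that $f_i(\delta)=\operatorname{top}(s_i)$ for almost all $i$, and that (S2) and (S3) hold for ordinals $\le\delta$, with the sets $C^i_\beta$ read from $s_i$. The order is end-extension in every component. Taking $\delta$, all tops and all $f_i(0)$ to be $0$ gives a condition.

The requirements linking the components concern only almost all $i$. Therefore

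$$\mathbb P_0\cong\Bigl(\prod_{i<j}\mathbb S_i\Bigr)\times\mathbb P_j\qquad(j<\kappa). \tag{4}$$

**Lemma 4.2.** *In each of $\mathbb P_j$ and $\mathbb S_j$, the intersection of $\lambda_j$ dense open sets is dense.*

*Proof.* For $q\in\mathbb P_j$ with $\delta(q)=\delta$, define $q^+\le q$ by adding one successor point to each coherent sequence. Set $f_i(\delta+1)=\operatorname{top}(s_i)+1$ for $i\ge j$, and $f_i(\delta+1)=0$ for $i<j$. This is a condition because $f_i(\delta)=\operatorname{top}(s_i)$ for almost all $i$.

Let $p\in\mathbb P_j$, and let $D_\eta$ be dense open for $\eta<\lambda_j$. We build a descending sequence $\langle p_\eta:\eta\le\lambda_j\rangle$. Write $\delta_\eta=\delta(p_\eta)$, and let $\gamma_{i,\eta}$ be the top of the component $s_i$ of $p_\eta$. These ordinals will be strictly increasing and continuous in $\eta$, and will satisfy

$$f_i(\delta_\eta)=\gamma_{i,\eta}\quad\text{for every }i\ge j. \tag{5}$$

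Let $p_0=p^+$. Let $p_{\eta+1}=q^+$ for some $q\le p_\eta$ in $D_\eta$.

At a limit $\eta\le\lambda_j$, put $\delta_\eta=\sup_{\varepsilon<\eta}\delta_\varepsilon$ and $\gamma_{i,\eta}=\sup_{\varepsilon<\eta}\gamma_{i,\varepsilon}$. By regularity, $\delta_\eta<\lambda^+$ and $\gamma_{i,\eta}<\lambda_{i+1}$ for $i\ge j$. Take the union of the earlier conditions and add

$$C_{\delta_\eta}=\{\delta_\varepsilon:\varepsilon<\eta\},\qquad C^i_{\gamma_{i,\eta}}=\{\gamma_{i,\varepsilon}:\varepsilon<\eta\}.$$

Define $f_i(\delta_\eta)$ by (5) for $i\ge j$, and as $0$ for $i<j$.

The new sets are clubs of order type $\eta\le\lambda_j$. They cohere with the earlier sets because the same rule was used at all earlier limit stages. Condition (S3) at $\delta_\eta$ follows from (5). For (S2), any $\alpha<\delta_\eta$ lies below some $\delta_\varepsilon$ with $\varepsilon<\eta$, and then $f_i(\alpha)<f_i(\delta_\varepsilon)<f_i(\delta_\eta)$ for almost all $i$. So $p_\eta$ is a condition.

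The final condition $p_{\lambda_j}$ lies in every $D_\eta$. The same construction on a single coordinate works for $\mathbb S_j$. ∎

*Proof of Theorem A.* Force with $\mathbb P_0$. By Lemma 4.2, no $\kappa$-sequences of ordinals are added.

If $j<\kappa$ is zero or a successor, then $|\prod_{i<j}\mathbb S_i|\le\lambda_j^\nu=\lambda_j$. By (4) and Lemma 4.2, the extension factors at $\lambda_j$. So $\lambda_j^+$ is preserved and $2^{\lambda_j}=\lambda_j^+$. Lemma 4.1(b) gives the same conclusion for limit $j\le\kappa$. Since $|\mathbb P_0|\le2^\lambda=\lambda^+$, all cardinals and GCH are preserved.

We show by induction on $\beta<\lambda^+$ that the open set $\{p:\delta(p)\ge\beta\}$ is dense. By (4), its density in $\mathbb P_0$ is equivalent to its density in any $\mathbb P_j$. At successors use the operation $q\mapsto q^+$. At a limit $\beta$, choose $j$ with $\operatorname{cf}\beta\le\lambda_j$ and apply Lemma 4.2 in $\mathbb P_j$. In the same way, $\{s\in\mathbb S_i:\operatorname{top}(s)\ge\beta\}$ is dense for each $\beta<\lambda_{i+1}$, and $\mathbb S_i$ is a factor of $\mathbb P_0$.

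Thus the componentwise union of the generic filter has full length in every component, and is a square system. Theorem 3.1 gives $c$. The 2-colouring that records whether $c(\alpha,\xi)=0$ refutes $(*)$. ∎

As in [1, Proposition 3.3], the colouring yields a failure of the Galvin property.

**Corollary 4.3.** *In the model of Theorem A, every uniform ultrafilter $U$ on $\lambda$ contains a sequence of $\lambda^+$ sets, any $\lambda$ of which have intersection of size less than $\lambda$.*

*Proof.* For each $\alpha$, either $\{\xi:c(\alpha,\xi)=0\}$ or its complement belongs to $U$. The same alternative holds for $\lambda^+$ many $\alpha$. Apply (1) with $\chi=1$ in the first case and $\chi=0$ in the second. ∎

## 5. The positive relation: proof of Theorem B

Assume GCH in $V$, and let $\langle\theta_i:i<\kappa\rangle$ be an increasing sequence of measurable cardinals above $\kappa$. Put $\sigma_0=\kappa$ and $\sigma_{i+1}=\theta_i$, and take suprema at limits. Then $\sigma_i<\theta_i$ for all $i<\kappa$. In this section $\lambda=\sigma_\kappa$, and successor cardinals are computed in $V$.

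Let $k_i:V\to M_i$ be the ultrapower by a normal measure on $\theta_i$. Consider the Lévy collapses

$$\mathbb Q_i=\operatorname{Col}(\sigma_i^{++},{<}\theta_i),\qquad \mathbb R_i=\operatorname{Col}\bigl(\sigma_i^{++},[\theta_i,k_i(\theta_i))\bigr).$$

Since $M_i$ is closed under $\theta_i$-sequences, $k_i(\mathbb Q_i)\cong\mathbb Q_i\times\mathbb R_i$. Also $|\mathbb Q_i|=\theta_i$ and $|\mathbb R_i|=\theta_i^+$.

Let $\mathbb Q=\prod_{i<\kappa}\mathbb Q_i$ and $\mathbb R=\prod_{i<\kappa}\mathbb R_i$, and let $G\times H$ be generic for $\mathbb Q\times\mathbb R$. Subscripts ${<}j$ and ${\ge}j$ denote restrictions to those coordinates. Our model is $W=V[G]$, and $H$ is only auxiliary.

For every $j<\kappa$ we have

$$|\mathbb Q_{<j}\times\mathbb R_{<j}|\le\sigma_j^+,\qquad \mathbb Q_{\ge j}\text{ and }\mathbb R_{\ge j}\text{ are }{<}\sigma_j^{++}\text{-closed}. \tag{6}$$

So Lemma 4.1 gives the following.

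* **(P1)** $W[H]$ has no $\kappa$-sequences of ordinals outside $V$. Hence every $\kappa$-sequence of elements of $W$ that lies in $W[H]$ lies in $W$.
* **(P2)** Every $\sigma_j$-sequence of ordinals in $W[H_{\ge j}]$ lies in $V[G_{<j}]\subseteq W$.
* **(P3)** $\lambda^+$ is regular in $W[H]$.

### Cardinals in $W$

By (6), $W$ factors at each $\sigma_j^+$. So $\sigma_j^{++}$ is preserved, and it is the size of $\mathcal P(\sigma_j^+)$ in $W$.

If $j$ is zero or a successor, then $|\mathbb Q_{<j}|\le\sigma_j$, so $W$ also factors at $\sigma_j$. Thus $\sigma_j^+$ is preserved, and it is the size of $\mathcal P(\sigma_j)$ in $W$. For limit $j\le\kappa$, Lemma 4.1(b) gives the same conclusion and shows that $\sigma_j$ is preserved.

Factoring at $\sigma_{i+1}=\theta_i$ also shows:

* **(P4)** Every $\theta_i$-sequence of ordinals in $W$ lies in $V[G_{<i+1}]$.

The poset $\mathbb Q_{<i+1}$ is the product of $\mathbb Q_i$ and a poset of size less than $\theta_i$. It is therefore $\theta_i$-c.c. and has size $\theta_i$. By (P4), in $W$ the cardinal $\theta_i$ is the successor of $\sigma_i^{++}$, and $2^{\sigma_i^{++}}=\theta_i$.

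Hence the cardinals of $W$ in $[\kappa,\lambda)$ are exactly $\sigma_j,\sigma_j^+,\sigma_j^{++}$ for $j<\kappa$, and $\lambda=\aleph_\kappa^W$. No subsets of $\kappa$ are added and $|\mathbb Q|\le\lambda^+$, so GCH holds everywhere in $W$.

### Generic ultrafilters

The embedding $k_i$ fixes every condition of $\mathbb Q_{<i+1}$. By the usual lifting criterion (see [2]), it extends to an elementary embedding

$$k_i:V[G_{<i+1}]\to M_i[G_{<i+1}\times H_i].$$

Using (P4), put $U_i=\{Y\in\mathcal P(\theta_i)^W:\theta_i\in k_i(Y)\}$. This is an ultrafilter on $\mathcal P(\theta_i)^W$ whose members have size $\theta_i$ in $W$. Again by (P4), it is closed under intersections of sequences of length less than $\theta_i$ that belong to $W$. The definition is uniform in $i$, so

$$\langle U_i:j\le i<\kappa\rangle\in W[H_{\ge j}]. \tag{7}$$

### The homogeneous rectangle

In $W$, fix $c:\lambda^+\times\lambda\to\nu$, an ordinal $\tau<\lambda^+$, and a partition $\tau=\bigcup_{j<\kappa}T_j$ with $|T_j|\le\sigma_j$.

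Work in $W[H]$. For $\alpha<\lambda^+$, let $u_\alpha:\kappa\to\nu$ be the unique function such that

$$\{\xi<\theta_i:c(\alpha,\xi)=u_\alpha(i)\}\in U_i\qquad(i<\kappa).$$

By (P1), each $u_\alpha$ belongs to $V$. Define equivalence relations on $\lambda^+$ by

$$\alpha\mathrel{E_j}\beta\iff u_\alpha=u_\beta\ \text{ and }\ c(\alpha,\xi)=c(\beta,\xi)\text{ for all }\xi<\sigma_j .$$

By GCH in $W$, these relations have at most $\lambda$ classes altogether. By (P3), the union of all the bounded classes is bounded in $\lambda^+$. Choose $\delta<\lambda^+$ outside this union. Let $u=u_\delta$, and let $A_j$ be the $E_j$-class of $\delta$. The sets $A_j$ are unbounded in $\lambda^+$ and decrease with $j$.

If two rows agree below $\sigma_j$, then their functions $u_\alpha$ automatically agree below $j$, because $\theta_i\le\sigma_j$ for $i<j$. So $E_j$ can be defined from $c$ and $\langle U_i:i\ge j\rangle$, uniformly in $j$. By (7),

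$$\langle A_m:j\le m<\kappa\rangle\in W[H_{\ge j}]. \tag{8}$$

Define a continuous increasing sequence $\langle\beta_\eta:\eta\le\tau\rangle$ in $\lambda^+$ by $\beta_0=0$ and

$$\beta_{\eta+1}=\sup_{m<\kappa}\bigl(\min(A_m\setminus\beta_\eta)+1\bigr).$$

Since the $A_m$ decrease, the supremum is unchanged if we restrict it to $m\ge j$. By (8), this sequence belongs to $W[H_{\ge j}]$ for every $j$. Put

$$X_j=\{\min(A_j\setminus\beta_\eta):\eta\in T_j\},\qquad X=\bigcup_{j<\kappa}X_j .$$

The set $X$ consists of exactly one point from each interval $[\beta_\eta,\beta_{\eta+1})$, so it has order type $\tau$. Each $X_j$ belongs to $W[H_{\ge j}]$ and has size at most $\sigma_j$ there. By (P2), $X_j\in W$. By (P1), the whole sequence $\langle X_j:j<\kappa\rangle$ belongs to $W$.

Now define, in $W$,

$$B_i=\Bigl\{\xi<\theta_i: c(\alpha,\xi)=u(i)\text{ for all }\alpha\in\{\delta\}\cup\bigcup_{j\le i}X_j\Bigr\}.$$

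Every $\alpha$ in this definition satisfies $u_\alpha=u$. So $B_i$ is the intersection of a family in $W$ of at most $\sigma_i<\theta_i$ members of $U_i$. Therefore $B_i\in U_i$, and $|B_i|=\theta_i$ in $W$.

If $\alpha\in X_j$ with $j>i$, then row $\alpha$ agrees with row $\delta$ below $\sigma_j\ge\theta_i$. Hence $c$ has the constant value $u(i)$ on all of $X\times B_i$.

Finally, choose $\chi<\nu$ such that $u(i)=\chi$ for unboundedly many $i<\kappa$, and let $B=\bigcup\{B_i:u(i)=\chi\}$. Then $X,B\in W$, their order types are $\tau$ and $\lambda$, and $c$ is constant on $X\times B$. This proves Theorem B. ∎

## 6. Remaining questions

We have not determined whether $(*)$ fails at $\aleph_{\omega_1}$ in $L$. By Theorem 3.1, it would suffice to construct a square system there. We also do not know whether large cardinals are necessary for Theorem B.
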